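\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\title{Cyclicity and analytic discs in Bergman and Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be the unit ball of a norm on $\CC^n$, for instance the Euclidean ball or the polydisc. We describe the cyclic vectors of the Korenblum algebra $A^{-\infty}(\Omega)$ and the bounded cyclic vectors of the Bergman space $A^2(\Omega)$. They are the functions which are outer on every analytic disc whose distance to $\partial\Omega$ has an integrable logarithm. This solves in several variables the problem settled in the disc by Korenblum and Roberts. We also describe, by means of Jensen measures, the bounded cyclic vectors of the Hardy spaces $H^p$ of the Euclidean ball for $p<2$.
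\end{abstract}

\section{Introduction}

A holomorphic function is cyclic for a given space if its polynomial multiples are dense in that space. This paper is about cyclic vectors in Bergman and Hardy spaces of several complex variables. In the disc, Beurling \cite{B} showed that the cyclic vectors of $H^2$ are the outer functions. Korenblum \cite{K1} described those of the algebra $A^{-\infty}$ of functions of polynomial growth. Korenblum \cite{K2} and Roberts \cite{Ro} proved that a bounded zero-free function is cyclic for the Bergman space exactly when its singular measure vanishes on all Beurling--Carleson sets.

In several variables there is no canonical factorization, and Rudin \cite[\S4.4]{Ru} found an outer function on the bidisc which is not cyclic. Criteria are known for special classes: polynomials \cite{NGN,APRSS,Sa}, functions with a special Fourier spectrum \cite{AN}, and spaces so large that all bounded zero-free functions are cyclic \cite{MT}. Hedenmalm \cite{H} showed that outerness of one-variable restrictions governs the ideals of the bidisc algebra generated by functions vanishing only on $\{1\}\times\overline\DD$. To our knowledge, the problem of extending the theorems of Korenblum and Roberts to the ball or the polydisc has remained open. We solve it here.

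Let us fix the notation. Let $\Omega=\{z\in\CC^n:\|z\|<1\}$, where $\|\cdot\|$ is a complex norm, let $V$ be the normalized volume on $\Omega$, and put
\[
\delta(z)=1-\|z\|,\qquad \rho(z)=\log\frac1{\delta(z)} .
\]
For $p>0$ and $\alpha>-1$, the \emph{Bergman space} $A^p_\alpha$ consists of the holomorphic functions in $L^p(\Omega,\delta^\alpha dV)$. Let $A^{-k}$ be the Banach space of holomorphic $f$ with $\sup\delta^k|f|<\infty$. The \emph{Korenblum algebra} is $A^{-\infty}=\bigcup_kA^{-k}$, with the inductive limit topology. Polynomials are dense in $A^p_\alpha$ and in $A^{-\infty}$, and $A^p_\alpha$ embeds continuously in $A^{-\infty}$. We write $[f]_X$ for the closure in $X$ of the polynomial multiples of $f$. Thus $f$ is cyclic for $X$ if and only if $1\in[f]_X$.

An \emph{analytic disc} is a holomorphic map $L:\DD\to\Omega$, possibly constant. We use the same letter for its radial limits. Integrals over $\TT$ are taken with respect to normalized arc length, and $P[\,\cdot\,]$ is the Poisson integral. We say that $L$ has \emph{finite entropy} if
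\[
\int_\TT\rho\circ L<\infty .
\]
A holomorphic function $G$ on $\DD$ is \emph{outer} if $\log|G|=P[h]$ for some $h\in L^1(\TT)$.

Our main result is the following.

\begin{theor}\label{T1}
Let $f\in A^{-\infty}$. The following conditions are equivalent.
\begin{enumerate}
\item $f$ is cyclic for $A^{-\infty}$.
\item $f\circ L$ is outer for every analytic disc $L$ of finite entropy.
\end{enumerate}
If $f$ is bounded, $0<p\le2$ and $\alpha>-1$, they are also equivalent to
\begin{enumerate}
\item[(3)] $f$ is cyclic for $A^p_\alpha$.
\end{enumerate}
\end{theor}

So the failure of cyclicity is always visible on a single disc. As an application, a bounded function with $|f|\ge\exp(-\Lambda(\rho))$ is cyclic for the Bergman space as soon as $\Lambda$ is increasing and $\int^\infty dt/\Lambda(t)=\infty$ (Corollary \ref{growth}). The classical condition of Shapiro \cite{Sh} is the case of linear $\Lambda$.

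Now let $\BB$ be the Euclidean ball and $\sigma$ the normalized surface measure on $\partial\BB$. Let $\cP$ be the cone of continuous functions on $\overline\BB$ which are plurisubharmonic in $\BB$. A probability measure $m$ on $\partial\BB$ is a \emph{Jensen measure} if $\phi(0)\le\int\phi\,dm$ for all $\phi\in\cP$. It has \emph{finite entropy} if $dm=w\,d\sigma$ with $\int w\log w\,d\sigma<\infty$.

\begin{theor}\label{T2}
Let $0<q\le\infty$, $1/p>1/2+1/q$, and $f\in H^q(\BB)$. Then $f$ is cyclic for $H^p(\BB)$ if and only if $f(0)\ne0$ and
\begin{equation}\label{jensen}
\log|f(0)|=\int_{\partial\BB}\log|f|\,dm
\end{equation}
for every Jensen measure $m$ of finite entropy.
\end{theor}

This covers all bounded functions when $p<2$. For $n=1$ the only Jensen measure is $\sigma$, and we recover Beurling's condition. We do not obtain the case $p=2$.

The method has a loose parallel in the work of El-Fallah, Elmadani and Kellay \cite{EEK} on Dirichlet spaces. They cut the modulus of $f$ and divide out the harmless pieces. What is left of the obstruction to cyclicity is then confined to a place where a one-variable estimate for outer functions disposes of it. Cut-off outer functions do not exist for $n>1$, so we cut with plurisubharmonic envelopes. The pieces lying over compact sets are harmless, and removing them one after another drives the obstruction onto an analytic disc. This disc plays the part of the isolated point in \cite{EEK}. Envelopes, Jensen measures and $\bar\partial$-estimates were combined earlier for zero sets in weighted spaces, notably by Khabibullin \cite{Kh}. For approximation from below by bounded plurisubharmonic functions, see \cite{NW}.

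The paper is organized as follows. Section 2 collects the results that we use. Section 3 deals with the cut-off envelopes and constructs the disc. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5. Section 6 contains examples and remarks.

\section{Background on plurisubharmonic functions}

For an upper semicontinuous $\phi:\Omega\to\mathbb R$, let $\cE\phi$ be its largest plurisubharmonic minorant. All envelopes below are locally bounded. An analytic disc is \emph{closed} if it extends holomorphically to a neighborhood of $\overline\DD$ and maps $\overline\DD$ into $\Omega$.

\begin{theo}[Poletsky \cite{Po}]\label{pol}
For $z\in\Omega$, the number $\cE\phi(z)$ is the infimum of $\int_\TT\phi\circ L$ over all closed discs $L$ with $L(0)=z$.
\end{theo}

\begin{theo}[Bedford--Taylor \cite{BT}]\label{bt}
\leavevmode
\begin{enumerate}
\item If $\phi$ is continuous, then $(dd^c\cE\phi)^n=0$ on $\{\cE\phi<\phi\}$.
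\item Let $v_k$ be an increasing, locally uniformly bounded sequence of plurisubharmonic functions, and let $v$ be the upper regularization of its limit. Then $v$ is plurisubharmonic, $v_k\to v$ a.e., and $(dd^cv_k)^n\to(dd^cv)^n$ weakly.
\item Let $v,w$ be bounded and plurisubharmonic in a bounded domain $D$. If $w\le v$ outside a compact subset of $D$, and also $(dd^cv)^n$-a.e., then $w\le v$ in $D$.
\end{enumerate}
\end{theo}

\begin{theo}[H\"ormander \cite{Ho}]\label{hor}
There is $c=c(\Omega)$ with the following property. If $\phi$ is plurisubharmonic and $\omega$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\omega|^2e^{-\phi}dV<\infty$, then $\bar\partial v=\omega$ has a solution with
$\int|v|^2e^{-\phi}dV\le c\int|\omega|^2e^{-\phi}dV$.
\end{theo}

\begin{theo}[Berndtsson \cite{Be}]\label{ber}
Let $\phi$ be plurisubharmonic in $\DD\times\Omega$, and let $k_\tau$ be the Bergman kernel of $\Omega$ for the weight $e^{-\phi(\tau,\cdot)}$. Then $\log k_\tau(0,0)$ is subharmonic in $\tau$ or identically $-\infty$.
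\end{theo}

The function $\delta$ is concave and $\rho$ is convex. In particular $\rho$ is plurisubharmonic. Since $L=P[L]$ for every analytic disc, we have
\begin{equation}\label{conv}
\delta\circ L\ge P[\delta\circ L],\qquad \rho\circ L\le P[\rho\circ L]\qquad\text{on }\DD .
\end{equation}

\begin{lem}\label{restr}
If $L$ has finite entropy, there is an outer function $O$ such that $Tg=O\cdot(g\circ L)$ defines a continuous map from $A^{-\infty}$ to $H^\infty(\DD)$.
\end{lem}

\begin{proof}
Choose $a_j$ so large that $h=\sum_{j\ge1}(\rho\circ L-a_j)^+$ belongs to $L^1(\TT)$, and let $\log|O|=-P[h]$. For each $k$, the function $k\rho\circ L-h$ is bounded above on $\TT$. By \eqref{conv}, $|O|\le c_k(\delta\circ L)^k$ on $\DD$. So $T$ is bounded on each $A^{-k}$.
\end{proof}

\section{Cut-off envelopes}

In this section $f$ is holomorphic and zero-free, $|f|\le\delta^{-C}$ for some $C\ge0$, and $K>C$. Then $u=\log(1/|f|)$ is pluriharmonic and $u+C\rho\ge0$. For $t>0$ set
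\[
\psi_t=\cE\big(K\rho-(u-t)^+\big).
\]
The function $(K-C)\rho-u$ is plurisubharmonic and lies below $K\rho-(u-t)^+$. Hence
\begin{equation}\label{bounds}
(K-C)\rho-u\le\psi_t\le\min(K\rho,\;K\rho+t-u).
\end{equation}
The functions $\psi_t$ increase with $t$. Let $\psi$ be the upper regularization of their limit. It is plurisubharmonic, and
\begin{equation}\label{bounds2}
(K-C)\rho-u\le\psi\le K\rho .
\end{equation}
The difference $K\rho-\psi$ measures the obstruction to cyclicity. We first show that compact sets do not contribute to it. For $j\ge1$ let
\[
\phi_j=\begin{cases}K\rho&\text{on }\{\rho\le j\},\\ \psi&\text{on }\{\rho>j\}.\end{cases}
\]
This function is upper semicontinuous, and $\psi\le\phi_j\le K\rho$.

\begin{lem}\label{compact}
We have $\cE\phi_j=\psi$ for every $j$.
\end{lem}

\begin{proof}
Let $D=\{\rho<j+1\}$, and consider the open set $U=D\cap\{\psi<K\rho\}$. If $t>\sup_Du$, the function $K\rho-(u-t)^+$ equals $K\rho$ on $D$. On $U$ we have $\psi_t\le\psi<K\rho$, so $(dd^c\psi_t)^n=0$ on $U$ by Theorem \ref{bt}(1). By Theorem \ref{bt}(2), $(dd^c\psi)^n=0$ on $U$.

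Let $w=\cE\phi_j$. Then $\psi\le w\le\phi_j$. Thus $w=\psi$ on $\{\rho>j\}$ and on $D\setminus U$. Theorem \ref{bt}(3) gives $w\le\psi$ on $D$.
\end{proof}

The next lemma is the disc-attaching step of Poletsky \cite{Po} and Bu--Schachermayer \cite{BS}. We include a proof because we need the approximation on $|\lambda|\le r$.

\begin{lem}\label{attach}
Let $\phi$ be upper semicontinuous with $\cE\phi$ locally bounded. Let $L$ be a closed disc, $\varepsilon>0$ and $r<1$. There is a closed disc $L'$ such that $L'(0)=L(0)$, $\|L'-L\|<\varepsilon$ on $\{|\lambda|\le r\}$, and
\[
\int_\TT\phi\circ L'<\int_\TT(\cE\phi)\circ L+\varepsilon .
\]
\end{lem}

\begin{proof}
Denote the right-hand side by $a$. Choose $v\in C(\TT)$ with $v>(\cE\phi)\circ L$ and $\int_\TT v<a$. We apply Theorem \ref{pol} at each point of $L(\TT)$, and use upper semicontinuity and compactness. This gives a division of $\TT$ into finitely many closed arcs $J_i$, and maps $g_i$ holomorphic near $\overline\DD$ with $g_i(0)=0$, such that
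\[
L(\xi)+g_i(\overline\DD)\subset\Omega,\qquad\int_\TT\phi\big(L(\xi)+g_i(\cdot)\big)<v(\xi)\qquad(\xi\in J_i).
\]
Let $\chi_i:\TT\to[0,1]$ be continuous and supported in the interior of $J_i$, and put
\[
G(\xi,\zeta)=L(\xi)+\sum_i\chi_i(\xi)g_i(\zeta),\qquad(\xi,\zeta)\in\TT^2 .
\]
The values of $G$ lie in the convex hull of the sets $L(J_i)+g_i(\overline\DD)$. This is a compact subset of $\Omega$, on which $\phi$ is bounded above. If each $\chi_i$ equals $1$ on a large enough part of $J_i$, we therefore have
\[
G(\TT^2)\subset\Omega,\qquad\int_{\TT^2}\phi\circ G<a .
\]
Both properties persist when the $\chi_i$ are replaced by sufficiently close Laurent polynomials. Make this replacement, and set
\[
L_N(\lambda)=L(\lambda)+\sum_i\chi_i(\lambda)g_i(\lambda^N).
\]
For large $N$, this map is holomorphic near $\overline\DD$ and $L_N(0)=L(0)$. It sends $\TT$ into $\Omega$, and so it is a closed disc by convexity. Also $L_N\to L$ uniformly on $\{|\lambda|\le r\}$. Finally, the images of arc length under $\xi\mapsto(\xi,\xi^N)$ converge weakly to the Haar measure of $\TT^2$. Hence $\limsup_N\int_\TT\phi\circ L_N<a$, and we take $L'=L_N$ with $N$ large.
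\end{proof}

\begin{theo}\label{key}
If $f\circ L$ is outer for every disc $L$ of finite entropy, then $\psi=K\rho$. In particular, $\psi_t$ increases to $K\rho$ almost everywhere.
\end{theo}

\begin{proof}
Suppose that $\eta=K\rho(z_0)-\psi(z_0)>0$ at some point $z_0$. Put $w=u+C\rho$. We construct closed discs $L_j$ with $L_j(0)=z_0$, radii $r_j$ increasing to $1$, and numbers $\theta_j>0$.

Start with $L_0\equiv z_0$, $r_0=1/2$ and $\theta_0=1$. Given the data of index less than $j$, Lemmas \ref{compact} and \ref{attach} provide $L_j$ such that
\begin{gather}
\int_\TT\phi_j\circ L_j\le\int_\TT\psi\circ L_{j-1}+2^{-j-1}\eta,\label{step}\\
\|L_j-L_{j-1}\|\le2^{-j}\min_{i<j}\theta_i\quad\text{on }\{|\lambda|\le r_{j-1}\}.\label{close}
\end{gather}
Choose $\theta_j$ so small that
\begin{equation}\label{theta}
z\in\Omega\ \text{ and }\ w(z)\ge w(L_j(\xi))-1\qquad\text{whenever }\xi\in\TT,\ \|z-L_j(\xi)\|\le2\theta_j .
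\end{equation}
Then choose $r_j\in\big((1+r_{j-1})/2,1\big)$ with $\|L_j(r_j\xi)-L_j(\xi)\|\le\theta_j$ for all $\xi\in\TT$.

Since $\psi\le\phi_j$ for all $j$, induction in \eqref{step} gives
\begin{equation}\label{value}
\int_\TT\phi_j\circ L_j\le\psi(z_0)+\eta/2 .
\end{equation}
We draw two consequences. First, $\int_\TT u\circ L_j=u(z_0)$, so \eqref{bounds2} and \eqref{value} yield
\begin{equation}\label{entropy}
\int_\TT\rho\circ L_j\le M:=\frac{\psi(z_0)+u(z_0)+\eta/2}{K-C}.
\end{equation}
The set $B_j=\{\xi\in\TT:\rho(L_j(\xi))>j\}$ therefore has measure at most $M/j$. Second, $\int_\TT\rho\circ L_j\ge\rho(z_0)$, so \eqref{value} gives $\int_\TT(K\rho-\phi_j)\circ L_j\ge\eta/2$. The integrand vanishes outside $B_j$. On $B_j$ it is at most $w\circ L_j$, by \eqref{bounds2}. Hence
\begin{equation}\label{mass}
\int_{B_j}w\circ L_j\ge\eta/2 .
\end{equation}

By \eqref{close}, $L_j$ converges locally uniformly to a holomorphic map $L:\DD\to\overline\Omega$, and $\|L-L_j\|\le\theta_j$ on $\{|\lambda|\le r_j\}$. Since $L(0)=z_0$, the maximum principle shows that $L(\DD)\subset\Omega$. By subharmonicity and \eqref{entropy}, the mean of $\rho\circ L$ over each circle $\{|\lambda|=r\}$ is at most $M$. By Fatou's lemma, $L$ has finite entropy. Moreover, \eqref{theta} and \eqref{mass} give
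\begin{equation}\label{contra}
\int_{B_j}w\big(L(r_j\,\cdot)\big)\ge\frac\eta2-\frac Mj .
\end{equation}

By hypothesis $f\circ L$ is outer. Together with \eqref{conv}, this shows that $w\circ L\le P[h]$ for some $h\in L^1(\TT)$. The functions $P[h](r_j\,\cdot)$ converge in $L^1(\TT)$, and the measure of $B_j$ tends to $0$. So $\int_{B_j}P[h](r_j\,\cdot)\to0$, which contradicts \eqref{contra}.
\end{proof}

\section{Cyclicity in $A^{-\infty}$ and in Bergman spaces}

We need an extension lemma with control near the boundary. The argument is that of Berndtsson--Lempert \cite{BL}, and the boundary estimate follows Guan \cite{Gu}.

\begin{lem}\label{tail}
Let $\phi$ be plurisubharmonic and locally bounded in $\Omega$, and put
\[
A=\inf_{0<s<1}\int_\Omega e^{-\phi(sz)}dV(z).
\]
There is a holomorphic function $g$ with $g(0)=1$ and
\[
\int_{\{\|z\|\ge r\}}|g|^2e^{-\phi}dV\le A\,(1-r^{2n}),\qquad0\le r<1 .
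\]
\end{lem}

\begin{proof}
For $|\tau|\le1$, let $I(\tau)$ be the infimum of $\int_\Omega|g(z)|^2e^{-\phi(\tau z)}dV(z)$ over holomorphic $g$ with $g(0)=1$. Then $1/I(\tau)$ is the weighted Bergman kernel at the origin. By Theorem \ref{ber}, $-\log I$ is subharmonic in $\DD$. It is also radial, so $I$ is nonincreasing on $(0,1)$.

By a change of variables, $s^{2n}I(s)$ is the infimum of $\int_{s\Omega}|g|^2e^{-\phi}dV$ over the functions holomorphic in $s\Omega$ with $g(0)=1$. Let $s\to1$ and apply Montel's theorem and Fatou's lemma to the minimizers. We obtain a function $g$ on $\Omega$ with $g(0)=1$ and
\[
\int_\Omega|g|^2e^{-\phi}dV\le I_1:=\inf_{0<s<1}I(s)\le A .
\]
On the other hand, $\int_{r\Omega}|g|^2e^{-\phi}dV\ge r^{2n}I(r)\ge r^{2n}I_1$. The lemma follows by subtraction.
\end{proof}

\subsection*{Proof of Theorem \ref{T1}}

$(1)\Rightarrow(2)$. Let $L$ have finite entropy, and let $T$ and $O$ be as in Lemma \ref{restr}. Since $1\in[f]_{A^{-\infty}}$, the outer function $O=T1$ lies in the norm closure of $(Tf)H^\infty$. So $Tf$ is not identically zero, and its inner factor divides $O$. Thus $Tf$ is outer, and so is $f\circ L=Tf/O$.

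\smallskip
$(2)\Rightarrow(1)$. Constant discs show that $f$ has no zeros. After multiplying $f$ by a constant, we have $|f|\le\delta^{-C}$. Fix $K>\max(C,1)$ and let $\psi_t$ be as in Section 3. By \eqref{bounds},
\begin{equation}\label{weights}
e^{-2\psi_t}\ge\delta^{2K},\qquad e^{-2\psi_t}\ge e^{-2t}\delta^{2K}|f|^{-2}.
\end{equation}
For small $\varepsilon>0$, choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, $\chi=1$ on $\{\delta\ge\varepsilon\}$, and $|\bar\partial\chi|=O(1/\varepsilon)$. By Theorem \ref{key}, \eqref{bounds} and dominated convergence,
\[
\lim_{t\to\infty}\int_\Omega|\bar\partial\chi|^2e^{-2\psi_t}dV=\int_\Omega|\bar\partial\chi|^2\delta^{2K}dV=O(\varepsilon^{2K-2}).
\]
Fix a large $t$. Theorem \ref{hor} gives $v$ with $\bar\partial v=\bar\partial\chi$ and $\int|v|^2e^{-2\psi_t}dV=O(\varepsilon^{2K-2})$. The function $g=\chi-v$ is holomorphic. The first inequality in \eqref{weights} gives
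\[
\int_\Omega|g-1|^2\delta^{2K}dV=O(\varepsilon^{2K-2}).
\]
The second gives $g/f\in A^2_{2K}\subset A^{-\infty}$, so $g\in[f]_{A^{-\infty}}$. Letting $\varepsilon\to0$, we get $1\in[f]_{A^{-\infty}}$.

\smallskip
$(3)\Rightarrow(1)$ holds because $A^p_\alpha$ embeds continuously in $A^{-\infty}$.

\smallskip
$(2)\Rightarrow(3)$. By the inclusions between Bergman spaces, it suffices to treat $p=2$ and $-1<\alpha\le0$. We may assume that $|f|\le1$, and use Section 3 with $C=0$ and $0<2K<1+\alpha$. Let $g_t$ and $A_t$ be given by Lemma \ref{tail} for $\phi=2\psi_t$. By Theorem \ref{key} and dominated convergence,
\[
\limsup_{t\to\infty}A_t\le\int_\Omega e^{-2K\rho(z/2)}dV(z)\le1 .
\]
For $-1<\beta\le0$ put $c_\beta=\int_\Omega\delta^\beta dV$. The weight $\delta^\beta$ is a nondecreasing function of $\|z\|$, and $V\{\|z\|\ge r\}=1-r^{2n}$. Integrating the inequality of Lemma \ref{tail} with respect to $r$, we obtain
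\[
\int_\Omega|g_t|^2e^{-2\psi_t}\delta^\beta dV\le A_tc_\beta .
\]
Take $\beta=\alpha-2K$. By \eqref{weights}, $\|g_t\|^2_{A^2_\alpha}\le A_tc_{\alpha-2K}$ and $g_t/f\in A^2_\alpha$. As $f$ is bounded, $g_t\in[f]_{A^2_\alpha}$. Since $g_t(0)=1$, the function $g_t-1$ is orthogonal to the constants. Therefore
\[
\operatorname{dist}\big(1,[f]_{A^2_\alpha}\big)^2\le\limsup_{t\to\infty}\big(\|g_t\|_{A^2_\alpha}^2-c_\alpha\big)\le c_{\alpha-2K}-c_\alpha .
\]
The right-hand side tends to $0$ with $K$. \hfill$\Box$

\medskip
We give two consequences whose statements do not involve discs.

\begin{cor}\label{path}
If $f\in A^{-\infty}$ is zero-free and not cyclic, there is a curve tending to $\partial\Omega$ along which $|f|=O(\delta^N)$ for every $N$.
\end{cor}

\begin{proof}
Let $u=\log(1/|f|)$. By Theorem \ref{T1} and Lemma \ref{restr}, there is a disc $L$ of finite entropy with $u\circ L=P[\nu]+P[h]$, where $h\in L^1(\TT)$ and $\nu\neq0$ is a positive singular measure. By the relative Fatou theorem, for $\nu$-a.e.\ $\xi$,
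\[
P\big[1+|h|+\rho\circ L\big](r\xi)=o\big(P[\nu](r\xi)\big),\qquad r\to1 .
\]
By \eqref{conv}, $u/(1+\rho)\to\infty$ along the curve $r\mapsto L(r\xi)$. This curve leaves every compact set, because $u$ is continuous.
\end{proof}

\begin{cor}\label{growth}
Let $\Lambda$ be positive and nondecreasing, with $\int^\infty dt/\Lambda(t)=\infty$. If $f$ is holomorphic and $e^{-\Lambda(\rho)}\le|f|\le1$, then $f$ is cyclic for $A^2_\alpha$ for every $\alpha>-1$.
\end{cor}

\begin{proof}
Let $L$ have finite entropy, and let $\nu$ be the singular measure of $f\circ L$. Then $P[\nu]\le\Lambda(\rho\circ L)$. For $t>\rho(L(0))$ put $B_t=\{\xi\in\TT:\delta(L(\xi))\le2e^{-t}\}$. By \eqref{conv},
\[
\delta\circ L\ge2e^{-t}\big(1-P[1_{B_t}]\big).
\]
So $P[1_{B_t}]\ge1/2$ at the points of $\DD$ where $\rho\circ L=t$. Consider the function equal to $\big(P[\nu]-2\Lambda(t)P[1_{B_t}]\big)^+$ on $\{\rho\circ L<t\}$ and to $0$ elsewhere in $\DD$. It is subharmonic and bounded. It is at most $P[\nu]$, so its radial limits vanish a.e. Hence it vanishes identically, and at the origin we get
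\[
\nu(\TT)\le2\Lambda(t)|B_t| .
\]
Since $L$ has finite entropy, $\int^\infty|B_t|\,dt<\infty$. Thus $\nu=0$, and Theorem \ref{T1} applies.
\end{proof}

\section{Cyclicity in $H^p(\BB)$}

We use the inequality
\begin{equation}\label{young}
ab\le a\log a+e^b,\qquad a\ge0,\ b\in\mathbb R .
\end{equation}
It shows that $\log^+M\in L^1(m)$ whenever $m$ has finite entropy and $M\ge0$ belongs to $L^s(\sigma)$ for some $s>0$.

\begin{lem}\label{hardyext}
For $\phi\in\cP$ there is $g\in H^2(\BB)$ with $g(0)=1$ and $\int|g|^2e^{-\phi}d\sigma\le e^{-\phi(0)}$.
\end{lem}

\begin{proof}
In Lemma \ref{tail} we have $A\le e^{-\phi(0)}$. In polar coordinates, its conclusion gives
\[
\liminf_{r\to1}\int_{\partial\BB}|g(r\zeta)|^2e^{-\phi(r\zeta)}d\sigma(\zeta)\le e^{-\phi(0)}.
\]
Since $\phi$ is bounded, $g\in H^2$. We conclude by Fatou's lemma.
\end{proof}

The following lemma is a form of the Donsker--Varadhan variational principle for entropy.

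\begin{lem}\label{dual}
Let $W\in L^{1+\varepsilon}(\sigma)$ for some $\varepsilon>0$, with $W>0$ a.e. Suppose that $\int\log W\,dm=0$ for every Jensen measure $m$ of finite entropy. Then
\[
\inf\Big\{\int e^\phi W\,d\sigma:\ \phi\in\cP,\ \phi(0)\ge0\Big\}\le1 .
\]
\end{lem}

\begin{proof}
Put $\Phi(\phi)=\log\int e^\phi W\,d\sigma$, a continuous convex functional on $C(\partial\BB,\mathbb R)$. Let $\Theta$ be its infimum over the convex cone of boundary values of the $\phi\in\cP$ with $\phi(0)\ge0$. Suppose that $\Theta>0$.

The open convex set $\{\Phi<\Theta\}$ does not meet this cone. By the Hahn--Banach theorem, some real measure $m\ne0$ is nonnegative on the cone and nonpositive on $\{\Phi<\Theta\}$. The latter set is stable under subtraction of nonnegative functions. So $m\ge0$, and we normalize $m$ to have mass one. Testing on $\phi-\phi(0)$, $\phi\in\cP$, shows that $m$ is a Jensen measure. Since $\Phi(\phi+c)=\Phi(\phi)+c$ for constants $c$, we also have
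\begin{equation}\label{dv}
\int\phi\,dm\le\Phi(\phi)-\Theta
\end{equation}
for all continuous $\phi$. By bounded approximation, \eqref{dv} extends to bounded Borel functions.

Taking large multiples of the indicator of a $\sigma$-null set, we see that $dm=w\,d\sigma$. Next let $\phi$ be the truncation of $\log(w/W)$ to $[-N,N]$. Then $e^\phi W\le w+e^{-N}W$. Since $w\log^+(W/w)\le W$, we may let $N\to\infty$ in \eqref{dv}, and we obtain
\[
\int w\log(w/W)\,d\sigma\le-\Theta .
\]
By \eqref{young},
\[
(1+\varepsilon)\,w\log(w/W)\ge\varepsilon\,w\log w-W^{1+\varepsilon}.
\]
Hence $m$ has finite entropy, and so $\int w\log W\,d\sigma=0$. It follows that $\int w\log w\,d\sigma\le-\Theta<0$. This is impossible for a probability density.
\end{proof}

\subsection*{Proof of Theorem \ref{T2}}

Let $m$ be a Jensen measure of finite entropy, and let $F\in H^s(\BB)$ for some $s>0$. Apply the definition of $m$ to $\max(\log|F(r\,\cdot)|,-N)$. The radial maximal function of $F$ belongs to $L^s(\sigma)$, so we may let $r\to1$ and then $N\to\infty$. This gives
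\begin{equation}\label{ineq}
\log|F(0)|\le\int\log|F|\,dm<\infty .
\end{equation}

Suppose that $f$ is cyclic, and choose polynomials $g_k$ with $g_kf\to1$ in $H^p$. Then $g_k(0)f(0)\to1$, so $f(0)\neq0$. Passing to a subsequence, we may assume that $g_kf\to1$ a.e., with a majorant in $L^p(\sigma)$. By \eqref{ineq} and Fatou's lemma,
\[
\int\log|f|\,dm-\log|f(0)|=\lim_k\Big(\int\log|f|\,dm+\log|g_k(0)|\Big)\le\limsup_k\int\log|g_kf|\,dm\le0 .
\]
Together with \eqref{ineq} for $f$, this proves \eqref{jensen}.

Conversely, assume \eqref{jensen} and normalize $f(0)=1$. Define $s$ by $1/p=1/2+1/s$, so that $0<s<q$. Lemma \ref{dual} with $W=|f|^s$ gives $\phi_k\in\cP$ such that $\phi_k(0)\ge0$ and $\int e^{\phi_k}|f|^sd\sigma\le1+1/k$. Let $g_k\in H^2$ be given by Lemma \ref{hardyext} for $2\phi_k/s$, and put $F_k=g_kf$. Multiplication by $f$ maps $H^2$ continuously into $H^p$, so $F_k\in[f]_{H^p}$. Also $F_k(0)=1$, and by H\"older's inequality
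\[
1\le\|F_k\|_p\le\|g_ke^{-\phi_k/s}\|_2\,\|e^{\phi_k/s}f\|_s\le(1+1/k)^{1/s}.
\]

It remains to show that a subsequence of $F_k$ tends to $1$. The slices $G_{k,\zeta}(\lambda)=F_k(\lambda\zeta)$ have norm at least $1$ in $H^p(\DD)$, and the mean of $\|G_{k,\zeta}\|_p^p$ over $\zeta$ is $\|F_k\|_p^p$. So, along a subsequence, $\|G_{k,\zeta}\|_p\to1$ for a.e.\ $\zeta$. For such $\zeta$ write $G_{k,\zeta}=I_kO_k$, with $I_k$ inner, $O_k$ outer and $O_k(0)>0$. Then
\[
1\le O_k(0)\le\|O_k\|_p\to1,\qquad I_k(0)=1/O_k(0)\to1 .
\]
Hence $I_k$ and $O_k^{p/2}$ tend to $1$ in $H^2(\DD)$. Therefore $F_k\to1$ in measure on $\partial\BB$. As $\|F_k\|_p\to1$, the convergence holds in $H^p$. \hfill$\Box$

\section{Final remarks}

For the examples, fix $\varepsilon>0$. Let $\nu$ be the natural measure on a symmetric Cantor set whose $k$-th generation consists of $2^k$ arcs of length $2^{-k}k^{-1-\varepsilon}$. This is a Beurling--Carleson set, so the singular inner function $S_\nu$ is not cyclic for $A^{-\infty}(\DD)$ \cite{K1}. Since $\nu(J)=O\big(|J|\log^{1+\varepsilon}(1/|J|)\big)$ for small arcs $J$, we have
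\begin{equation}\label{cantor}
\log\frac1{|S_\nu(\lambda)|}\le c\log^{1+\varepsilon}\frac e{1-|\lambda|}.
\end{equation}

\begin{itemize}
\item Let $f(z)=S_\nu(z_1)$ on $\BB$, with $n\ge2$. Restriction to the first axis shows that $f$ is cyclic for none of the spaces considered. So Corollary \ref{growth} fails for $\Lambda(t)=c(1+t)^{1+\varepsilon}$. Moreover, $(1-|\zeta_1|)^{-1/2}\in L^1(\sigma)$. By \eqref{cantor} and dominated convergence, $f$ satisfies \eqref{jensen} for every Jensen measure with density in $L\log^{1+\varepsilon}L$. The exponent of the logarithm in Theorem \ref{T2} is thus sharp.

\item Affine discs do not suffice in Theorem \ref{T1}. On $\DD^2$ let $f(z)=S_\nu\big((z_1+z_2^2)/2\big)$. Restriction to the disc $(\lambda^2,\lambda)$ shows that $f$ is not cyclic. A complex line meets $\DD^2$ in a disc or a lens. On the closure of this section, $f$ is continuous and nonzero except at the points where $z_1=z_2^2$, and there are at most two of them. By \eqref{cantor}, $\log(1/|f|)=o(1/\delta)$, which excludes singular mass at these points. So $f$ is outer on every such section.

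\item Boundedness cannot be dropped in condition (3) of Theorem \ref{T1}. Borichev and Hedenmalm \cite{BH} constructed a noncyclic function in $A^2(\DD)$ which is invertible in $A^{-\infty}$.

\item The conditions of Theorems \ref{T1} and \ref{T2} are necessary for every $p$, by the same proofs. We have not proved their sufficiency for bounded functions in $A^p_\alpha$ when $p>2$, or in $H^p(\BB)$ when $p\ge2$. Lemma \ref{tail} gives no estimate on the distinguished boundary, so the Hardy spaces of the polydisc are not covered either.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AN} E. Abakumov, N. Nikolski, \emph{Cyclic functions in polydiscs and balls via free polynomials and Fourier spectral smoothness}, arXiv:2612.00397.

\bibitem{APRSS} A. Aleman, K.-M. Perfekt, S. Richter, C. Sundberg, J. Sunkes, \emph{Cyclicity in the Drury--Arveson space and other weighted Besov spaces}, arXiv:2301.04994.

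\bibitem{BT} E. Bedford, B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).

\bibitem{Be} B. Berndtsson, \emph{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier 56 (2006).

\bibitem{BL} B. Berndtsson, L. Lempert, \emph{A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan 68 (2016).

\bibitem{B} A. Beurling, \emph{On two problems concerning linear transformations in Hilbert space}, Acta Math. 81 (1949).

\bibitem{BH} A. Borichev, H. Hedenmalm, \emph{Harmonic functions of maximal growth: invertibility and cyclicity in Bergman spaces}, J. Amer. Math. Soc. 10 (1997).

\bibitem{BS} S. Bu, W. Schachermayer, \emph{Approximation of Jensen measures by image measures under holomorphic functions and applications}, Trans. Amer. Math. Soc. 331 (1992).

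\bibitem{EEK} O. El-Fallah, Y. Elmadani, K. Kellay, \emph{Cyclicity and invariant subspaces in Dirichlet spaces}, J. Funct. Anal. 270 (2016).

\bibitem{Gu} Q. Guan, \emph{A proof of Saitoh's conjecture for conjugate Hardy $H^2$ kernels}, J. Math. Soc. Japan 71 (2019).

\bibitem{H} H. Hedenmalm, \emph{Outer functions in function algebras on the bidisc}, Trans. Amer. Math. Soc. 306 (1988).

\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965).

\bibitem{Kh} B. N. Khabibullin, \emph{Dual representation of superlinear functionals and its applications in function theory I, II}, Izv. Math. 65 (2001).

\bibitem{K1} B. Korenblum, \emph{A Beurling-type theorem}, Acta Math. 138 (1977).

\bibitem{K2} B. Korenblum, \emph{Cyclic elements in some spaces of analytic functions}, Bull. Amer. Math. Soc. 5 (1981).

\bibitem{MT} X. Massaneda, P. J. Thomas, \emph{Cyclicity of nonvanishing functions in the polydisk and in the ball}, St. Petersburg Math. J. 31 (2020).

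\bibitem{NGN} J. H. Neuwirth, J. Ginsberg, D. J. Newman, \emph{Approximation by $\{f(kx)\}$}, J. Funct. Anal. 5 (1970).

\bibitem{NW} M. Nilsson, F. Wikstr\"om, \emph{Quasibounded plurisubharmonic functions}, Internat. J. Math. 32 (2021).

\bibitem{Po} E. A. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. 52, Part 1 (1991).

\bibitem{Ro} J. W. Roberts, \emph{Cyclic inner functions in the Bergman spaces and weak outer functions in $H^p$, $0<p<1$}, Illinois J. Math. 29 (1985).

\bibitem{Ru} W. Rudin, \emph{Function theory in polydiscs}, Benjamin, New York, 1969.

\bibitem{Sa} J. Sampat, \emph{Complete characterization of cyclic polynomials on polyballs}, arXiv:2611.37886.

\bibitem{Sh} H. S. Shapiro, \emph{Weakly invertible elements in certain function spaces, and generators in $\ell_1$}, Michigan Math. J. 11 (1964).

\end{thebibliography}
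\end{document}
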